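# Sharp thresholds for global smooth solutions to 2D semilinear wave equations with short pulse data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider wave systems with null form nonlinearities in two space dimensions, with data of amplitude $\delta^{1-\kappa}$ supported in a shell of width $\delta$. Ding, Dong and Xu proved global existence for $\kappa<\frac12$ under an outgoing constraint. We show that the constraint is unnecessary in that range. With the constraint, we prove global existence at $\kappa=\frac12$ and give examples of blow-up for every $\kappa>\frac12$. The exact threshold rises to $\frac1{2(1-\mu)}$ for profiles of Gevrey order $1/\mu\ge2$ in the angle, and to $1$ for systems containing only the standard null form.

**Keywords:** 2D semilinear wave equation, short pulse data, null condition, blow-up

**Mathematics Subject Classification:** 35L05, 35L71, 35B44

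## 1. Introduction

### 1.1. Model problem and main results

Let $\Box=-\partial_t^2+\Delta$ on $[1,\infty)\times\mathbb R^2$. We study the system
$$\Box\phi^a=\sum_{b,c=1}^N Q^a_{bc}(\phi^b,\phi^c),\qquad a=1,\dots,N.\tag{1.1}$$
Each $Q^a_{bc}$ is a null form, that is, a real linear combination of
$$Q_0(f,g)=\partial_tf\,\partial_tg-\nabla f\cdot\nabla g,\qquad Q_{\alpha\beta}(f,g)=\partial_\alpha f\,\partial_\beta g-\partial_\beta f\,\partial_\alpha g .$$
In polar coordinates $(r,\theta)$, with $s=(r-1)/\delta$ and $\kappa>0$, the data are
$$\phi|_{t=1}=\delta^{1-\kappa}\phi_0^\delta(s,\theta),\qquad \partial_t\phi|_{t=1}=\delta^{-\kappa}\phi_1^\delta(s,\theta),\tag{1.2}$$
where $\phi_0^\delta,\phi_1^\delta\in C_c^\infty((-1,0)\times\mathbb S^1)$.

Fix $\mu\in[0,\frac12]$, $\lambda>0$ and $\nu\in[\kappa-1,\kappa]$. For $f=\sum_kf_k(s)e^{ik\theta}$ put
$$[f]_j=\sum_{k\in\mathbb Z}(1+|k|)^je^{\lambda|k|^\mu}\|f_k\|_{C^j}.$$
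We assume that, with $C_j$ independent of $\delta$,
$$[\phi_0^\delta]_j+[\phi_1^\delta]_j+\delta^{\nu-\kappa}[\partial_s\phi_0^\delta+\phi_1^\delta]_j\le C_j,\qquad j\ge0.\tag{1.3}$$

**Remark 1.1.** For $\mu=0$ the seminorms are equivalent to those of $C^\infty$. The last term in (1.3) says that $(\partial_t+\partial_r)\phi=O(\delta^{-\nu})$ initially. For $\nu=\kappa$ this is no constraint at all. The outgoing data of [6] satisfy (1.3) with $\mu=0$ and $\nu=\kappa-1$.

**Theorem 1.1.** *Let $\nu<\frac12$, and assume one of the following:*

- *(i) $\kappa\le\frac12$;*
- *(ii) $\mu>0$ and $\kappa<\frac1{2(1-\mu)}$;*
- *(iii) $\kappa<1$ and every $Q^a_{bc}$ is a multiple of $Q_0$.*

*Then there are $\delta_0,C>0$ such that, for $\delta<\delta_0$, problem (1.1)–(1.3) has a global smooth solution, and*
$$|\partial\phi|\le C\delta^{-\kappa}t^{-1/2}+C\delta^{-\nu}(\delta+r)^{-1/2}(1+|t-r|)^{-1/2}.\tag{1.4}$$
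*If $\nu\le\kappa-\frac12$, in particular for outgoing data, the second term can be omitted.*

**Theorem 1.2.** *In each case below, the smooth solution has finite lifespan for all sufficiently small $\delta$.*

*(a) For each $\mu\in[0,\frac12]$ there are a system with $N=3$ and profiles $\psi_1,\psi_2$, independent of $\delta$ and with finite seminorms for every $\lambda$, such that the outgoing data*
$$\phi_0^\delta=\psi_1,\qquad\phi_1^\delta=-\partial_s\psi_1+\delta\psi_2$$
*blow up for every $\kappa>\frac1{2(1-\mu)}$. If $\mu>0$ and $\lambda$ is small, blow-up also occurs at $\kappa=\frac1{2(1-\mu)}$, for a $\delta$-dependent $\psi_2$ with bounded seminorms.*

*(b) For $\kappa=1$, blow-up occurs for a system with $N=2$ containing only $Q_0$, and radial data with $(\partial_t+\partial_r)\phi|_{t=1}=0$.*

*(c) For $\kappa=\nu=\frac12$, blow-up occurs for $\Box\phi=Q_0(\phi,\phi)$ with radial data.*

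The class of data increases with $\kappa$ and $\nu$. Hence the two theorems determine exactly when global existence for small $\delta$ holds for all systems and all data of a given class.

| Systems | Profiles | Global existence if and only if |
|---|---|---|
| all null forms | $C^\infty$ | $\kappa\le\frac12$ and $\nu<\frac12$ |
| all null forms | $0<\mu\le\frac12$, arbitrary $\lambda>0$ | $\kappa<\frac1{2(1-\mu)}$ and $\nu<\frac12$ |
| $Q_0$ only | $C^\infty$ | $\kappa<1$ and $\nu<\frac12$ |

**Remark 1.2.** The profiles may be arbitrarily large, also at $\kappa=\frac12$. The table concerns classes of systems and data, so a particular system may behave better. We do not treat small profiles at $\nu=\frac12$, or large $\lambda$ at the Gevrey endpoint.

### 1.2. Brief history and relevant results

Small data global existence under the null condition is due to Klainerman [13] and Christodoulou [3] in three dimensions. In two dimensions, Alinhac [1] treated quasilinear equations by his ghost weight method. For (1.1), see Katayama [11].

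Short pulse data originate in Christodoulou's work on black hole formation [4]. Wang–Yu [16] and Miao–Pei–Yu [14] used them to construct large solutions of (1.1) in three dimensions. The closest result to ours is that of Ding–Dong–Xu [6], which is Theorem 1.1 for $\kappa<\frac12$ and $\nu=\kappa-1$. For two-dimensional quasilinear equations with higher order null conditions, Ding–Xin–Yin [7, 8] found the critical amplitude exponent.

Two further works are related to our arguments. Zhang–Zhou [17] proved global existence for three-dimensional quasilinear null equations under an almost scale invariant smallness condition with angular regularity, which covers short pulses. They combine local energy decay with bilinear spacetime estimates, and Section 5 is in the same spirit.

Anderson–Zbarsky [2] showed in three dimensions that plane waves exciting only $Q_0$ are stable, while those exciting $Q_{\alpha\beta}$ are generically linearly unstable. They also obtained blow-up in special cases. Theorem 1.2(a) rests on the short pulse counterpart of their instability.

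### 1.3. Major challenges

Near the cone $\{r=t\}$, the forms $Q_{\alpha\beta}$ couple the large transversal derivative to an angular derivative. At top order this term is no longer small once $\kappa\ge\frac12$.

Inside the cone, an incoming pulse focuses at the origin. As $\nu\uparrow\frac12$, its energy is barely small, so the estimates must be scale invariant up to logarithms. Moreover, the usual Morawetz and $r^p$ multipliers produce a term of the wrong sign for radial waves in two dimensions; see Gautam [10].

### 1.4. Main ideas and outline of the proof

**A guiding example.** Let $w$ be a radial outgoing pulse, so that $\partial_rw\sim\delta^{-\kappa}$. If $Z=r^{-1/2}g(t,r)e^{ik\theta}$ solves $\Box Z=iQ_{12}(w,Z)$, then
$$(\partial_t^2-\partial_r^2)g=\Big(\frac kr\,\partial_rw-\frac{k^2-1/4}{r^2}\Big)g .\tag{1.5}$$
The potential is positive up to $k\sim\delta^{-\kappa}$. At that frequency one expects amplification by $\exp(c\delta^{1/2-\kappa})$ across the pulse. Comparison with the initial size $e^{-\lambda k^\mu}$ suggests the threshold $\kappa(1-\mu)=\frac12$.

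**Outline.** As in [6], we treat a strip along the cone separately from the interior.

*Part I: the strip.* We combine an $r^p$-type multiplier [5] with ghost weights [1] that depend on the angular frequency. These weights act as a shrinking Gevrey radius, a device familiar from [9]. The resulting flux into the interior is small.

*Part II: the interior.* We use a modified scaling identity whose fluxes are all nonnegative. Near the origin we replace the Morawetz multiplier by the resolvent argument behind the smoothing estimate of Kenig–Ponce–Vega [12].

*Part III: blow-up.* Nirenberg's exponential substitution turns the growth in (1.5) into a singularity.

### 1.5. Organisation of the paper

Section 2 fixes notation, and Section 3 estimates the local solution at $t=1$. Sections 4 and 5 prove Theorem 1.1. Section 6 proves Theorem 1.2.

## 2. Preliminaries

Set
$$u=t-r,\quad v=t+r,\quad L=\partial_t+\partial_r,\quad\underline L=\partial_t-\partial_r,\quad\Omega=\partial_\theta,\quad\nabla_\theta=r^{-1}\Omega,$$
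and $T\psi=(L\psi,\nabla_\theta\psi)$, $\underline T\psi=(\underline L\psi,\nabla_\theta\psi)$. The level sets of $t,u,v$ are $\Sigma_t,C_u,\underline C_v$. We write $\ell=\log(1/\delta)$ and always take $\delta$ small. Implicit constants are independent of $\delta$ and of the time interval.

If $F=\Box\psi$ and $g=r^{1/2}\psi$, then
$$L\underline L\psi=\frac{L\psi-\underline L\psi}{2r}+\frac{\Omega^2\psi}{r^2}-F,\qquad L\underline Lg-\frac{\Omega^2g}{r^2}=\frac g{4r^2}-r^{1/2}F.\tag{2.1}$$

Expanding in the frame $L,\underline L,\nabla_\theta$ gives the following structure.

**(N)** A null form $Q(\psi_1,\psi_2)$ is a combination of products $V\psi_1\cdot V'\psi_2$, with trigonometric polynomials as coefficients. Here $V,V'\in\{L,\underline L,\nabla_\theta\}$, and the pairs $(L,L)$ and $(\underline L,\underline L)$ are absent. In $Q_0$ the pairs $(\underline L,\nabla_\theta)$ and $(\nabla_\theta,\underline L)$ are also absent.

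Let $\Gamma^I$ be a product of $|I|$ fields from $\{\delta\partial_0,\delta\partial_1,\delta\partial_2,\Omega\}$. Suppressing components, we have
$$\Box\Gamma^I\phi=\sum_{|J|+|J'|\le|I|}Q_{IJJ'}(\Gamma^J\phi,\Gamma^{J'}\phi).\tag{2.2}$$
The $Q_{IJJ'}$ are null forms with coefficients bounded uniformly in $\delta$. In case (iii) they are multiples of $Q_0$.

In Sections 3–5 we assume the hypotheses of Theorem 1.1, so $\kappa<1$. Replacing $\nu$ by $\max(\nu,\kappa-\frac12)$, we may assume $\kappa-\frac12\le\nu<\frac12$. Put
$$A=\delta^{1/2-\kappa},\qquad B=\delta^{1/2-\nu}.$$
Then $\delta\le\delta^{1/2}A\le B\le A$, and $B$ is a positive power of $\delta$.

## 3. The local solution

By the standard local theory [15], there is a unique maximal smooth solution. It vanishes for $u\le0$, and $\partial\phi$ is unbounded if its lifespan is finite. It therefore suffices to prove (1.4) on an arbitrary interval of existence $[1,t_*]$.

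Let $\mathcal S(\alpha)$ denote the families $\delta^{-\alpha}f^\delta(s,\theta)$ with $f^\delta$ supported in $-1<s<0$ and every $[f^\delta]_j$ bounded in $\delta$. These classes increase with $\alpha$. They are preserved by $\Omega$, by $\delta\partial_r$, and by multiplication with powers of $r$ or trigonometric polynomials. Since $|k|^\mu$ is subadditive, $\mathcal S(\alpha)\mathcal S(\alpha')\subset\mathcal S(\alpha+\alpha')$.

**Lemma 3.1.** *For $\psi=\Gamma^I\phi$ we have, at $t=1$,*
$$\psi\in\mathcal S(\kappa-1),\qquad L\psi\in\mathcal S(\nu),\qquad\underline L\psi\in\mathcal S(\kappa).$$

*Proof.* The third assertion follows from the first two, which hold for $\phi$ by (1.3). Suppose they hold for $(\delta\partial_t)^i\phi$ with $i\le j$, and let $\psi=(\delta\partial_t)^j\phi$. We have
$$\partial_t\psi=L\psi-\partial_r\psi,\qquad L\partial_t\psi=\partial_rL\psi+r^{-1}\partial_r\psi+r^{-2}\Omega^2\psi-\Box\psi .$$
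By (N), $\delta\Box\psi\in\mathcal S(\kappa+\nu-1)\subset\mathcal S(\nu)$. So both assertions hold for $\delta\partial_t\psi$.

They are also preserved by $\Omega$ and by $\delta\partial_i$, $i=1,2$. Indeed $[L,\Omega]=0$, and $[L,\partial_i]$ is a trigonometric polynomial times $r^{-2}\Omega$. ∎

## 4. Global existence near the outermost outgoing cone

Let $\mathcal R=\{1\le t\le t_*,\ 0\le u\le\delta\}$, where $t/2\le r\le t$. In the coordinates $(t,u,\theta)$ we have $L=\partial_t$ and $\underline L=\partial_t+2\partial_u$. In this section $\iint$ means integration in $dt\,du$ over $[1,t_*]\times[0,\delta]$.

**Proposition 4.1.** *In $\mathcal R$ we have $|\partial\phi|\lesssim\delta^{-\kappa}t^{-1/2}$. For $\psi=\Gamma^I\phi$ with $|I|\le8$,*
$$\mathcal F[\psi]^2:=\int_{C_\delta\cap\mathcal R}\Big((rL\psi+\tfrac12\psi)^2+t^{1/2}r|T\psi|^2\Big)dt\,d\theta\lesssim B^2 .$$

### 4.1. A weighted energy estimate

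In cases (i) and (iii), set $m_k=0$ and $\epsilon=\frac12$. In case (ii), set
$$m_k=\lambda\min(|k|^\mu,\delta^{-2}),\qquad\epsilon=\frac\mu{2(1-\mu)}\le\frac12.$$
The sequence $m_k$ is subadditive. It is also bounded, so all the norms below are finite for smooth functions.

Let $\Lambda\ge2$ be a constant to be chosen. In this section, constants called $C$ are independent of $\Lambda$, whereas $\lesssim$ and $O(\cdot)$ may depend on it. Define
$$h=\frac u\delta+1-t^{-\epsilon}\in[0,2],\qquad\Lambda_k=\Lambda+m_k,\qquad W_k=e^{2m_k-\Lambda_kh}.$$
On each circle we use the norms
$$\|f\|_\sharp^2=\sum_kW_k|f_k|^2,\qquad\|f\|_\flat=\sum_ke^{(1-h/2)m_k}|f_k| .$$
Their weights are nonincreasing in $t$ and $u$. Young's and the Cauchy–Schwarz inequalities give
$$\|f\tilde f\|_\sharp\le\|f\|_\flat\|\tilde f\|_\sharp,\qquad\|f\tilde f\|_\flat\le\|f\|_\flat\|\tilde f\|_\flat,\qquad\sup_\theta|f|\le\|f\|_\flat\lesssim\|f\|_\sharp+\|\Omega f\|_\sharp .$$

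Let $M(t)=\delta^{-1}(t^{3/2}-1)+A^2/B^2$. Since $1\le A^2/B^2\le\delta^{-1}$,
$$\frac{A^2}{B^2}t^{3/2}\le M\le\frac{t^{3/2}}\delta,\qquad M'\le\frac{2M}\delta,\qquad\frac{2M-2}r-M'\ge\frac{t^{1/2}}{2\delta}-\frac2\delta .\tag{4.1}$$

Suppose $\psi$ vanishes for $u\le0$, and let $g=r^{1/2}\psi$. Put
$$\gamma_k=\frac{k^2}{r^2}|g_k|^2,\qquad p_k=M|Lg_k|^2+\gamma_k,\qquad\underline p_k=|\underline Lg_k|^2+M\gamma_k,$$
$$b_k=\frac{\Lambda_k}\delta p_k+\Lambda_kt^{-1-\epsilon}(p_k+\underline p_k)+\frac{t^{1/2}}\delta\gamma_k .$$
Let $E(t)=\sum_k\int_0^\delta W_k(p_k+\underline p_k)\,du$ and
$$\mathcal E[\psi]=\sup_{t\le t_*}E(t)+\sum_k\int_1^{t_*}W_kp_k|_{u=\delta}\,dt+\sum_k\iint W_kb_k .$$

**Lemma 4.2.** *With $H=g/(4r^2)-r^{1/2}\Box\psi$,*
$$\mathcal E[\psi]\le CE(1)+C\sum_k\iint\Lambda_k^{-1}t^{3/2}W_k|H_k|^2 .$$

*Proof.* By (2.1), $L\underline Lg_k+k^2r^{-2}g_k=H_k$. Therefore
$$\underline Lp_k+L\underline p_k-M'|Lg_k|^2+\Big(\frac{2M-2}r-M'\Big)\gamma_k=2\operatorname{Re}\big(\overline{H_k}(MLg_k+\underline Lg_k)\big).$$
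We have $LW_k=-\epsilon\Lambda_kt^{-1-\epsilon}W_k$ and $\underline LW_k=LW_k-2\delta^{-1}\Lambda_kW_k$. Using (4.1) and $\Lambda_k\ge2$, we obtain
$$\underline L(W_kp_k)+L(W_k\underline p_k)+\epsilon W_kb_k\le2W_k|H_k|\,(M|Lg_k|+|\underline Lg_k|).$$
The right side is at most $\frac\epsilon2W_kb_k+C\Lambda_k^{-1}(\delta M+t^{1+\epsilon})W_k|H_k|^2$, and $\delta M+t^{1+\epsilon}\le2t^{3/2}$. Integrate and sum over $k$. ∎

Integration from $u=0$ also gives, for any $f$ vanishing there,
$$\|f\|_\sharp^2\le\delta\int_0^\delta\|\partial_rf\|_\sharp^2\,du,\qquad\int_0^\delta W_k|f_k|^2du\le\frac{4\delta^2}{\Lambda_k^2}\int_0^\delta W_k|\partial_rf_k|^2du .\tag{4.2}$$
For the second inequality, integrate $\partial_u(W_k|f_k|^2)$ and use Cauchy–Schwarz.

### 4.2. Proof of Proposition 4.1

Let $\mathcal E=\sum_{|I|\le10}\mathcal E[\Gamma^I\phi]$. By Lemma 3.1, the initial energies are at most $CA^2$. We make the bootstrap assumption $\mathcal E\le KA^2$, and allow $\lesssim$ and $O(\cdot)$ to depend on $K$. Below, $\psi=\Gamma^I\phi$.

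**Step 1: consequences of the assumption.** For $|I|\le10$, (4.1), (4.2) and $r^{1/2}L\psi=Lg-g/(2r)$ give
$$\|g\|_\sharp^2\lesssim\delta\mathcal E,\qquad\int_0^\delta r\|\partial\psi\|_\sharp^2\,du\lesssim\mathcal E,\qquad\iint t^{1/2}r\|L\psi\|_\sharp^2\lesssim\delta\frac{B^2}{A^2}\mathcal E .\tag{4.3}$$
Hence $\|\psi\|_\flat\lesssim\delta^{1-\kappa}t^{-1/2}$ for $|I|\le9$. For $|I|\le8$ we claim that
$$\|\partial\psi\|_\flat\lesssim\delta^{-\kappa}t^{-1/2},\qquad\int_1^{t_*}t^{3/2}\sup_u\|T\psi\|_\flat^2\,dt\lesssim B^2 .\tag{4.4}$$
The first bound and the $\nabla_\theta$ part of the second follow from the bound on $\|\psi\|_\flat$.

For the $L$ part, use $\delta\partial_rL\psi=\sum_i\frac{x^i}rL(\delta\partial_i\psi)$ and (4.2) to get
$$\sup_u\|L\psi\|_\flat^2\lesssim\delta^{-1}\sum_{|J|\le2}\int_0^\delta\|L\Gamma^J\psi\|_\sharp^2\,du .$$
The last bound in (4.3) now proves the claim.

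**Step 2: a bound independent of $\Lambda$ and $K$.** Let $|I|\le6$. By (2.1), (2.2) and (N),
$$\|L\underline Lg\|_\flat\lesssim\delta^{1-\kappa}t^{-2}+\delta^{-\kappa}\sum_{|J|\le6}\|T\Gamma^J\phi\|_\flat .$$
By (4.4), the time integral of the right side is $O(B\delta^{-\kappa})$. Initially $\|\underline Lg\|_\flat\le C\delta^{-\kappa}$. Thus, for $\delta$ small depending on $\Lambda$ and $K$,
$$\|\underline L\psi\|_\flat\le K_0\delta^{-\kappa}t^{-1/2},\qquad|I|\le6,\tag{4.5}$$
with $K_0$ independent of $\Lambda$ and $K$.

**Step 3: the source terms.** Apply Lemma 4.2 for $|I|\le10$. The term $g/(4r^2)$ contributes $O(\delta^2\mathcal E)$.

In each product in (2.2), call the factor of order at most $5$ $\psi_1$ and the other $\psi_2$. By (N), there are three types of product.

- $T\psi_1\cdot\partial\psi_2$ contributes $O(B^2\mathcal E)$, by (4.4) and the second bound in (4.3).
- $\underline L\psi_1\cdot L\psi_2$ contributes $O(\delta^{1-2\kappa}A^{-2}B^2\mathcal E)=O(B^2\mathcal E)$, by (4.5) and the third bound in (4.3).
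- $\underline L\psi_1\cdot\nabla_\theta\psi_2$ is absent in case (iii), and is estimated next.

We have $\Lambda_{k'}\le(1+\lambda|k-k'|)\Lambda_k$. Young's inequality and (4.5), applied to $\psi_1$ and $\Omega\psi_1$, bound the contribution of the third type by
$$CK_0^2\,\delta^{-2\kappa}\sum_k\iint\Lambda_k^{-1}t^{1/2}W_k\gamma_k[\psi_2].\tag{4.6}$$
Fix $t$ and $k$, and write $x=\int_0^\delta W_k\gamma_k\,du$ and $y=\int_0^\delta W_kb_k\,du$. The last term of $b_k$ gives
$$\delta^{-2\kappa}\Lambda_k^{-1}t^{1/2}x\le\delta^{1-2\kappa}\Lambda_k^{-1}y.\tag{4.7}$$
In case (i), (4.6) is therefore at most $CK_0^2\Lambda^{-1}\mathcal E$.

In case (ii), the right side of (4.7) is $O(\delta)y$ when $|k|^\mu\ge\delta^{-2}$. For the remaining $k$ we have $\Lambda_k\ge\lambda|k|^\mu$, and we use the two bounds
$$x\le\delta\Lambda_k^{-1}t^{\epsilon-1/2}y,\qquad x\le C\delta^2k^2\Lambda_k^{-3}t^{\epsilon-1}y .$$
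The first follows from $b_k\ge\Lambda_k(\delta^{-1}+Mt^{-1-\epsilon})\gamma_k$ and $\delta^{-1}+M\ge\delta^{-1}t^{3/2}$. The second follows from (4.2) and $|\partial_rg_k|^2\le p_k+\underline p_k$.

Take their geometric mean with exponents $1-\vartheta$ and $\vartheta$, where $\vartheta=2\epsilon=\mu/(1-\mu)$. Since $\mu(1+\vartheta)=\vartheta$,
$$\Lambda_k^{-1}t^{1/2}x\le C\delta^{1+\vartheta}\big(|k|^\vartheta\Lambda_k^{-1-\vartheta}\big)^2y\le C\delta^{1/(1-\mu)}y .$$
So in case (ii), (4.6) is $O(\delta+\delta^{1/(1-\mu)-2\kappa})\mathcal E$, and both exponents are positive.

**Step 4: conclusion.** In all three cases, for some $c>0$,
$$\mathcal E\le CA^2+\big(CK_0^2\Lambda^{-1}+O(\delta^c)\big)\mathcal E .$$
Choose $\Lambda$ with $CK_0^2\Lambda^{-1}\le\frac14$, then $K=4C$, and finally $\delta$ small. This gives $\mathcal E\le\frac K2A^2$, and continuity in $t_*$ closes the bootstrap.

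The pointwise bound and the estimate for the second term of $\mathcal F$ are contained in (4.4). For the first term, note that $(rL\psi+\frac12\psi)^2=r(Lg)^2$. The flux term in $\mathcal E$ and (4.1) bound its integral by a multiple of $B^2$. ∎

## 5. Global existence inside the outermost outgoing cone

Let $\mathcal D=\{1\le t\le t_*,\ u\ge\delta\}$. All slices and cones are now restricted to $\mathcal D$. Integrals over $\mathcal D$, over $\Sigma_t$ and over cones are taken with respect to $dt\,dr\,d\theta$, $dr\,d\theta$ and $dt\,d\theta$ respectively. We write $|\cdot|_2$ for the norm of $L^2(d\theta)$, and set
$$q=1+u,\qquad\rho=r+\delta,\qquad\eta=\tfrac1{20}.$$
Throughout, $\psi$ is smooth with zero Cauchy data on $\Sigma_1$, and $F=\Box\psi$. Every $\Gamma^I\phi$ has this property.

### 5.1. Linear estimates

By (2.1),
$$\begin{aligned}\underline L\big(r(L\psi)^2\big)&=-L\psi\,\underline L\psi+2L\psi\,\nabla_\theta\Omega\psi-2rFL\psi,\\ L\big(r(\underline L\psi)^2\big)&=L\psi\,\underline L\psi+2\underline L\psi\,\nabla_\theta\Omega\psi-2rF\underline L\psi .\end{aligned}\tag{5.1}$$
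Define
$$e=r|T\psi|^2,\qquad\underline e=r|\underline T\psi|^2,\qquad P=(rL\psi+\tfrac12\psi)^2,\qquad\underline P=(\Omega\psi)^2+\tfrac14\psi^2,$$
and let $\equiv$ denote equality after integration in $\theta$. Adding the identities (5.1) gives
$$\underline Le+L\underline e\equiv-4rF\partial_t\psi.$$

Next multiply the equation for $g$ in (2.1) by $2rLg$. Using
$$(Lg)^2=r(L\psi)^2+\tfrac12L(\psi^2)+\frac{\psi^2}{4r},\qquad\frac{gLg}{2r}=\tfrac14L(\psi^2)+\frac{\psi^2}{4r},$$
we find
$$\underline LP+L\underline P+e\equiv-2rF(rL\psi+\tfrac12\psi).$$

Since $Lq=0$ and $\underline Lq=2$, the nonnegative densities $\Phi=3P+qe$ and $\underline\Phi=3\underline P+q\underline e$ satisfy
$$\underline L\Phi+L\underline\Phi+e\equiv-rF(6rL\psi+3\psi+4q\partial_t\psi).\tag{5.2}$$
At $r=0$ we have $\Phi=\underline\Phi$, so the axis contributes no boundary term. Also, since $q+r\ge t$,
$$\Phi+\underline\Phi\gtrsim qr|\partial\psi|^2+\psi^2+tr^{-1}(\Omega\psi)^2 .\tag{5.3}$$

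We use the norms
$$\begin{aligned}\mathcal N^2={}&\sup_t\int_{\Sigma_t}t^{-\eta}(\Phi+\underline\Phi)+\sup_u\int_{C_u}t^{-\eta}\Phi+\sup_v\int_{\underline C_v}t^{-\eta}\underline\Phi+\int_{\mathcal D}t^{-\eta}\Big(e+\frac{\Phi+\underline\Phi}t\Big),\\ \mathcal M^2={}&\int_{\mathcal D}\frac r\rho\Big(t^{-\eta}q^{1-\eta}|\partial\psi|^2+t^{1-2\eta}|T\psi|^2\Big),\\ \|F\|_\pm^2={}&\int_{\mathcal D}t^{\pm\eta}q^{1+\eta}\rho\,rF^2 .\end{aligned}$$
Put $X[\psi]=\mathcal N+\mathcal M$ and $X_n[\psi]=\sum_{|I|\le n}X[\Gamma^I\psi]$.

**Lemma 5.1.** *Let $f$ be smooth on $[t_1,t_2]\times\mathbb R^2$ with zero Cauchy data at $t_1$, and supported in $r\le R$, where $R\ge1$. Then*
$$\iint\rho^{-1}|\partial f|^2\,dx\,dt\lesssim\log^2(R/\delta)\iint\rho\,|\Box f|^2\,dx\,dt .$$

*Proof.* Extend $G=\Box f$ by zero in time, and extend $f$ as the forward solution. For $\sigma>0$, take the Fourier transforms of $e^{-\sigma t}f$ and $e^{-\sigma t}G$ in $(t,x^2)$. They satisfy
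$$(\partial_1^2-z^2)\hat f=\hat G,\qquad z^2=(\sigma+i\tau)^2+\xi^2\notin(-\infty,0].$$
Choosing $\operatorname{Re}z>0$, we have
$$\partial_1\hat f(x^1)=\tfrac12\int\operatorname{sgn}(x^1-y)\,e^{-z|x^1-y|}\,\hat G(y)\,dy .$$
Apply Plancherel's theorem and Minkowski's inequality, and let $\sigma\to0$. This gives
$$\sup_{x^1}\|\partial_1f\|_{L^2_{t,x^2}}^2\le\Big(\int\|G\|_{L^2_{t,x^2}}dx^1\Big)^2\lesssim\log(R/\delta)\iint\rho\,G^2\,dx\,dt .$$
Integration against $(|x^1|+\delta)^{-1}dx^1$ over $|x^1|\le R$ proves the estimate for $\partial_1f$. The same argument applies to $\partial_2f$.

For $\partial_tf$, multiply the equation by $\rho^{-1}x\cdot\nabla f$ and integrate by parts. We have $\operatorname{div}(x/\rho)\ge\rho^{-1}$ and $|\nabla(x/\rho)|\lesssim\rho^{-1}$. The energy identity bounds the term at $t_2$, so
$$\iint\rho^{-1}(\partial_tf)^2\,dx\,dt\lesssim\iint\big(\rho^{-1}|\nabla f|^2+|G||\partial f|\big)\,dx\,dt .$$
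The Cauchy–Schwarz inequality finishes the proof. ∎

**Lemma 5.2.** *We have*
$$X[\psi]\lesssim\ell\,\mathcal F[\psi]+\ell^2\|F\|_-,\tag{5.4}$$
$$\sup_t\int_{\Sigma_t}qr|\partial\psi|^2\lesssim\mathcal F[\psi]^2+\|F\|_+X[\psi].\tag{5.5}$$

*Proof.* Multiply (5.2) by $t^{-\eta}$, which adds the term $\eta t^{-1-\eta}(\Phi+\underline\Phi)$ on the left. Integrate over the parts of $\mathcal D$ where $t$, $u$ or $v$ is at most a given value. The only incoming flux is on $C_\delta$, and it is $O(\mathcal F^2)$.

Since $q^{-1-\eta}$ is integrable in $u$,
$$\int_{\mathcal D}\frac r\rho\,t^{-\eta}\big(q^{-1-\eta}P+q^{1-\eta}(\partial_t\psi)^2\big)\lesssim X^2 .$$
Cauchy–Schwarz therefore gives
$$\mathcal N^2\lesssim\mathcal F^2+\|F\|_-(\mathcal N+\mathcal M).\tag{5.6}$$
The same argument without the factor $t^{-\eta}$ gives (5.5).

The part of $\mathcal M$ in $r\ge t/8$ is bounded by the spacetime terms of $\mathcal N$. For the rest, let $\tau=2^j\le t_*$ with $j\ge0$. Take a cutoff $\chi$ with $|\partial^i\chi|\lesssim\tau^{-i}$, equal to $1$ on $\{t\ge\tau,\ r\le\tau/4\}$ and supported in $\{t\ge3\tau/4,\ r\le\tau/2\}$. On its support, for $t\le2\tau$, we have $u>\delta$ and $q\sim\tau$. Moreover
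$$|\Box(\chi\psi)|\lesssim|F|+\tau^{-1}|\partial\psi|+\tau^{-2}|\psi| .$$
Lemma 5.1 and (5.3) yield
$$\int_{\mathcal D\cap\{\tau\le t\le2\tau,\ r\le\tau/4\}}\frac r\rho|\partial\psi|^2\lesssim\log^2(\tau/\delta)\,\big(\tau^{-1}\|F\|_-^2+\tau^{\eta-1}\mathcal N^2\big).$$
Multiplying by $\tau^{1-2\eta}$ and summing over $j$ gives $\mathcal M\lesssim\ell(\mathcal N+\|F\|_-)$. Then (5.6) gives $\mathcal N\lesssim\mathcal F+\ell\|F\|_-$, and (5.4) follows. ∎

### 5.2. Lower order estimates

Let $\zeta[\psi]=|\nabla_\theta\psi|$ for $r\ge\delta$, and $\zeta[\psi]=|\partial\psi|$ for $r<\delta$. Define
$$Y[\psi]^2=\int\sup_{C_u}\Big(q^{3/4}\frac{r^2}\rho|\underline L\psi|_2^2\Big)du+\int\sup_{\underline C_v}\Big(v^{1/4}\frac{r^2}\rho|L\psi|_2^2\Big)dv .$$

**Lemma 5.3.** *We have*
$$\rho\,\zeta[\psi]\lesssim t^{-2\eta}X_2[\psi],\qquad\sup_u\int_{C_u}t^{2/5}e\lesssim X_1[\psi]^2,\tag{5.7}$$
$$Y[\psi]^2\lesssim\mathcal F[\psi]^2+X_1[\psi]^2+\|F\|_+X[\psi].\tag{5.8}$$

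*Proof.* **Step 1: proof of (5.7).** The function $\Omega^2\psi$ vanishes at the origin. Integrating in $r$ and using (5.3),
$$\sup_\theta|\Omega\psi|^2\lesssim|\Omega^2\psi|_2^2\lesssim\Big(\int_{\Sigma_t}\frac{(\Omega^2\psi)^2}r\Big)^{1/2}\Big(\int_{\Sigma_t}r(\partial_r\Omega^2\psi)^2\Big)^{1/2}\lesssim t^{\eta-1/2}X_2^2 .$$
For $r<\delta$, Sobolev's inequality on the disc of radius $2\delta$ gives $\delta^2|\partial\psi|^2\lesssim t^{\eta-1}X_2^2$. This proves the first bound.

In $r\le t/2$, the second bound follows from $t^{2/5}\lesssim t^{-\eta}q$. In $r\ge t/2$, integrating $\partial_r(r|\psi|_2^2)$ from the origin and using (5.3) gives $|\psi|_2^2\lesssim t^{\eta-1/2}X^2$. The same estimate applies to $\Omega\psi$. Now use
$$e\lesssim t^{-1}\big(P+\psi^2+(\Omega\psi)^2\big)$$
and the integrability of $t^{2/5-3/2+\eta}=t^{-21/20}$.

**Step 2: proof of (5.8).** Multiply the two identities (5.1) by $v^{1/4}r/\rho$ and $q^{3/4}r/\rho$ respectively, and integrate along $\underline C_v$ and $C_u$. Note that $L(r/\rho)=\delta/\rho^2$ and $\underline L(r/\rho)\le0$.

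Each $C_u$ starts on $\Sigma_1$ or on the axis, with zero initial term. Each $\underline C_v$ starts on $\Sigma_1$ or on $C_\delta$. Hence
$$\begin{aligned}Y^2\lesssim\mathcal F^2&+\int_{\mathcal D}\frac r\rho\Big(\frac\delta\rho q^{3/4}|\partial\psi|^2+(q^{3/4}+t^{1/4})|\partial\psi|\big(|T\psi|+|T\Omega\psi|\big)\Big)\\&+\int_{\mathcal D}r|F|\big(q^{3/4}|\partial\psi|+t^{1/4}|T\psi|\big).\end{aligned}$$
Considering $r\le t/2$ and $r\ge t/2$ separately shows that $\delta\rho^{-1}q^{3/4}\lesssim t^{-\eta}q^{1-\eta}$. Also
$$(q^{3/4}+t^{1/4})^2\lesssim t^{-\eta}q^{1-\eta}\cdot t^{1-2\eta}.$$
So the first integral is $O(\mathcal M[\psi]^2+\mathcal M[\Omega\psi]^2)$. By Cauchy–Schwarz, the second is $O(\|F\|_+\mathcal M[\psi])$. ∎

**Lemma 5.4.** *For every null form $Q$,*
$$\|Q(\psi_1,\psi_2)\|_-\lesssim\big(Y[\psi_1]+Y[\Omega\psi_1]+X_2[\psi_1]\big)X[\psi_2],\tag{5.9}$$
$$\|Q(\psi_1,\psi_2)\|_+\lesssim\big(Y[\psi_1]+X_2[\psi_1]\big)\big(Y[\psi_2]+X_2[\psi_2]\big).\tag{5.10}$$

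*Proof.* For $r\ge\delta$ we have $\rho\le4r^2/\rho$. By (N),
$$|Q|\lesssim1_{r\ge\delta}\big(|\underline L\psi_1||T\psi_2|+|L\psi_1||\underline T\psi_2|\big)+\zeta[\psi_1]|\partial\psi_2| .$$
The first term contributes to $\|Q\|_-^2$ at most
$$\int\sup_{C_u\cap\{r\ge\delta\}}\big(q^\eta\rho|\underline L\psi_1|^2\big)du\cdot\sup_u\int_{C_u}t^{-\eta}q\,e[\psi_2].$$
Sobolev's inequality in $\theta$ gives the required bound. The second term is treated in the same way on the cones $\underline C_v$. The third contributes at most $\sup(q^{2\eta}\rho^2\zeta[\psi_1]^2)\,\mathcal M[\psi_2]^2$, and (5.7) applies. This proves (5.9).

For (5.10), bound $|Q|$ by a multiple of
$$1_{r\ge\delta}|\underline L\psi_1||T\psi_2|+\zeta[\psi_1]|T\psi_2|$$
plus the same expression with the indices exchanged. Since $t^\eta q^{1+\eta}\lesssim q^{3/4}t^{2/5}$, the first term contributes to $\|Q\|_+^2$ at most a multiple of
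$$Y[\psi_1]^2\,\sup_u\int t^{2/5}r\sup_\theta|T\psi_2|^2\,dt .$$
By (5.7) for $\psi_2$ and $\Omega\psi_2$, this is $O(Y[\psi_1]^2X_2[\psi_2]^2)$. The second term contributes at most a multiple of $\sup(t^{4\eta}\rho^2\zeta[\psi_1]^2)\,\mathcal M[\psi_2]^2$, and (5.7) applies again. ∎

### 5.3. Proof of Theorem 1.1

Let $\mathcal Z=X_8[\phi]+\sum_{|I|\le5}Y[\Gamma^I\phi]$. By (2.2) and Lemma 5.4, with the factor of lower order taken as $\psi_1$,
$$\sum_{|I|\le8}\|\Box\Gamma^I\phi\|_-+\sum_{|I|\le5}\|\Box\Gamma^I\phi\|_+\lesssim\mathcal Z^2 .$$
Proposition 4.1, (5.4) and (5.8) then give
$$\mathcal Z\lesssim\ell B+\ell^2\mathcal Z^2+\mathcal Z^{3/2}.$$
The quantity $\mathcal Z$ is continuous in $t_*$ and vanishes at $t_*=1$. Since $\ell^3B\to0$ as $\delta\to0$, a continuity argument yields $\mathcal Z\lesssim\ell B$.

Now (5.5) gives, for $|I|\le2$,
$$\sup_t\int_{\Sigma_t}qr|\partial\Gamma^I\phi|^2\lesssim B^2+\ell^3B^3\lesssim B^2 .$$
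Apply Sobolev's inequality on $[r-\delta/2,r]\times\mathbb S^1$ if $r\ge\delta$, and on the disc of radius $2\delta$ otherwise. In $\mathcal D$ we obtain
$$|\partial\phi|\lesssim B(\delta q\rho)^{-1/2}=\delta^{-\nu}(q\rho)^{-1/2}.$$
Since $q\rho\ge\delta t/2$, this is $O(\delta^{-\kappa}t^{-1/2})$ when $\nu=\kappa-\frac12$, which covers the replacement of $\nu$ made in Section 2.

Together with Proposition 4.1, this proves (1.4) uniformly in $t_*$. The solution is therefore global. ∎

## 6. Blow-up beyond the thresholds

We use the identity
$$\Box e^z=e^z\big(\Box z-Q_0(z,z)\big),\tag{6.1}$$
where null forms are extended complex bilinearly.

**Lemma 6.1.** *Let $f\in C_c^\infty((-1,0);\mathbb C)$. Suppose $\Box w=0$, with $w=f(s)$ and $Lw=0$ at $t=1$. Then, for $1\le t\le10$ and $0\le u\le\delta$,*
$$w=r^{-1/2}f(-u/\delta)+O(\delta),\qquad\partial_rw=\delta^{-1}r^{-1/2}f'(-u/\delta)+O(1).$$

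*Proof.* The function $G=r^{1/2}w$ solves $L\underline LG=G/(4r^2)$. Let $G_*$ be the supremum of $|G|$ in this region. Integration along $L$ and along $\underline L$ gives
$$\underline LG=-2\delta^{-1}f'(-u/\delta)+O(1+G_*),\qquad LG=O(1+\delta G_*).$$
Thus $\partial_rG=\delta^{-1}f'(-u/\delta)+O(1+G_*)$. Integrating from $u=0$ gives $G=f(-u/\delta)+O(\delta+\delta G_*)$. Hence $G_*\lesssim1$, and the lemma follows. ∎

**Proof of Theorem 1.2(a).** With $w=\phi^1$ and $z=\phi^2+i\phi^3$, consider
$$\Box w=0,\qquad\Box z=Q_0(z,z)+iQ_{12}(w,z).$$
Its real and imaginary parts form a system of type (1.1).

**Step 1: the data.** Choose a real $f\in C_c^\infty(-1,0)$ with $f'=1$ on $[-\frac12,-\frac14]$. Choose $\chi\in C_c^\infty(0,\frac12)$ with $\chi\ge0$ and $\int\chi=1$. For $n\ge4$ put
$$U_n=\tfrac12-\tfrac1n,\qquad d_n=U_{n+1}-U_n,\qquad\chi_n(s)=\chi\Big(\frac{-s-U_n}{d_n}\Big),\qquad a_n=\exp(-n^22^{n\mu}),$$
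and let
$$\Xi=-\sum_{n\ge4}a_n\chi_n(s)e^{i2^n\theta}.$$
Since $\|\chi_n\|_{C^j}=O(n^{2j})$, every $[\Xi]_j$ is finite for every $\lambda$. We take $\psi_1=(f,0,0)$ and $\psi_2=(0,\operatorname{Re}\Xi,\operatorname{Im}\Xi)$.

Suppose that a smooth solution exists on $[1,2]$. Then $Z=e^z-1$ never equals $-1$. As $w$ is radial, (6.1) gives
$$\Box Z=ir^{-1}\partial_rw\,\Omega Z,\qquad(Z,\partial_tZ)|_{t=1}=(0,\delta^{1-\kappa}\Xi).$$
The angular modes decouple. In $u\le\delta$ we therefore have $Z=-r^{-1/2}\sum_mg_m(t,r)e^{i2^m\theta}$, where $g_m$ is real and solves (1.5) with $k=2^m$. Call the potential in that equation $V_m$. D'Alembert's formula reads
$$g_m=\frac12\int_{1-u}^{v-1}\delta^{1-\kappa}a_m\chi_m\Big(\frac{r'-1}\delta\Big)\sqrt{r'}\,dr'+\frac14\iint V_mg_m\,du'dv',\tag{6.2}$$
with the double integral taken over the backward characteristic triangle.

**Step 2: positivity.** Choose $n$ so that $k=2^n$ lies in $(\delta^{-\kappa}/16,\ \delta^{-\kappa}/8]$. We work in the region $u\le\delta U_{n+1}$, $t\le2$.

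By (6.2), $g_m=0$ there for $m>n$, and every $g_m$ vanishes for $u\le\delta/4$. For $\delta/4\le u\le\delta/2$, Lemma 6.1 gives $\partial_rw\ge\frac12\delta^{-\kappa}\ge4k$. Since $\frac12\le r\le2$ there, we have $V_m\ge4^m$ for $m\le n$. Iterating (6.2) shows that $g_m\ge0$ for all $m\le n$.

**Step 3: growth.** Let $u_0=\delta(U_n+d_n/2)$. For $u_0\le u\le\delta U_{n+1}$ and $2\le v\le3$, (6.2) gives
$$g_n(u,v)\ge\tfrac14\delta^{2-\kappa}a_nd_n+\frac{k^2}4\int_{u_0}^u\int_2^vg_n\,dv'du' .$$
Iterate this inequality and use $(j!)^2\le(2j)!$. At $u=\delta U_{n+1}$, $v=3$, we obtain
$$g_n\ge\tfrac14\delta^{2-\kappa}a_nd_n\sum_{j\ge0}\frac{(k^2\delta d_n/8)^j}{(j!)^2}\ge\tfrac14\delta^{2-\kappa}a_nd_n\cosh\big(k\sqrt{\delta d_n/8}\big).\tag{6.3}$$
Since $n\sim\ell$, the logarithm of the right side is at least $c\ell^{-1}\delta^{1/2-\kappa}-C\ell^2\delta^{-\kappa\mu}$. This tends to infinity when $\kappa(1-\mu)>\frac12$.

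On $\theta=0$ the function $Z$ is real, and it vanishes at $u=0$. At the point in (6.3) it is at most $-r^{-1/2}g_n<-1$. So $Z$ takes the value $-1$, a contradiction.

**Step 4: the Gevrey endpoint.** If $\mu>0$ and $\kappa(1-\mu)=\frac12$, take instead
$$\Xi=-e^{-2\lambda k^\mu}\chi_4(s)e^{ik\theta},\qquad k=\lfloor\delta^{-\kappa}/8\rfloor .$$
Its seminorms are bounded uniformly in $\delta$. The argument above gives (6.3), with $d_4$ in place of $d_n$ and $e^{-2\lambda k^\mu}$ in place of $a_n$. Now $k\sqrt\delta\ge k^\mu/16$, so the lower bound again tends to infinity if $\lambda$ is small. ∎

**Proof of Theorem 1.2(b).** Consider $\Box z=Q_0(z,z)$ for $z=\phi^1+i\phi^2$. Take $z=i\alpha(s)$ and $Lz=0$ at $t=1$, where $\alpha\in C_c^\infty(-1,0)$ is real and $\alpha(-\frac12)=2\pi$.

Suppose that the solution is smooth on $[1,10]$. By (6.1), $Z=e^z-1$ is a free wave, and Lemma 6.1 applies with $f=e^{i\alpha}-1$.

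Along $u=\delta/2$ we have $Z=O(\delta)$. By continuity, $z=2\pi i+O(\delta)$ there for $1\le t\le10$.

On the segment $t=10$, $0\le u\le\delta$, we have $|Z|\le\frac23+O(\delta)<1$, and $z=0$ at $u=0$. So on this segment $z$ is the principal logarithm of $1+Z$, and $|\operatorname{Im}z|<\pi/2$. The two conclusions conflict at $t=10$, $u=\delta/2$. ∎

**Proof of Theorem 1.2(c).** Take $\phi_0^\delta=0$ and $\phi_1^\delta=-f(s)$, where $f\ge0$ and $\int f=3$. If the solution is smooth on $[1,2]$, then $e^\phi-1$ is a free wave. Poisson's formula gives
$$e^{\phi(2,0)}-1=-\delta^{-1/2}\int_{1-\delta}^1f\Big(\frac{r-1}\delta\Big)\frac{r\,dr}{\sqrt{1-r^2}}\le-\frac3{2\sqrt2}<-1,$$
which is impossible. ∎

## References

[1] S. Alinhac, The null condition for quasilinear wave equations in two space dimensions I, *Invent. Math.* 145 (2001), 597–618.

[2] J. Anderson, S. Zbarsky, Stability and instability of traveling wave solutions to nonlinear wave equations, arXiv:2008.05006.

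[3] D. Christodoulou, Global solutions of nonlinear hyperbolic equations for small initial data, *Comm. Pure Appl. Math.* 39 (1986), 267–282.

[4] D. Christodoulou, *The Formation of Black Holes in General Relativity*, European Mathematical Society, 2009.

[5] M. Dafermos, I. Rodnianski, A new physical-space approach to decay for the wave equation with applications to black hole spacetimes, *XVIth International Congress on Mathematical Physics*, World Scientific, 2010, 421–432.

[6] B. Ding, S. Dong, G. Xu, Global smooth solutions to 2D semilinear wave equations with large data, arXiv:2312.08018.

[7] B. Ding, Z. Xin, H. Yin, Global smooth solutions of 2D quasilinear wave equations with higher order null conditions and short pulse initial data, arXiv:2407.20939.

[8] B. Ding, Z. Xin, H. Yin, Blowup of smooth solutions to 2D quasilinear wave equations with higher-order null conditions and short pulse initial data, arXiv:2610.18358.

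[9] C. Foias, R. Temam, Gevrey class regularity for the solutions of the Navier–Stokes equations, *J. Funct. Anal.* 87 (1989), 359–369.

[10] O. Gautam, Late-time tails for linear waves on radially symmetric stationary spacetimes of two space dimensions, arXiv:2605.03220.

[11] S. Katayama, *Global Solutions and the Asymptotic Behavior for Nonlinear Wave Equations with Small Initial Data*, MSJ Memoirs 36, 2017.

[12] C. Kenig, G. Ponce, L. Vega, Small solutions to nonlinear Schrödinger equations, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 10 (1993), 255–288.

[13] S. Klainerman, The null condition and global existence to nonlinear wave equations, *Lectures in Appl. Math.* 23, AMS, 1986, 293–326.

[14] S. Miao, L. Pei, P. Yu, On classical global solutions of nonlinear wave equations with large data, arXiv:1407.4492.

[15] C. Sogge, *Lectures on Non-Linear Wave Equations*, 2nd ed., International Press, 2008.

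[16] J. Wang, P. Yu, A large data regime for non-linear wave equations, arXiv:1210.2056.

[17] Z. Zhang, Y. Zhou, Non-time-decaying global classical solutions to nonlinear wave equations in 3D under the null condition, arXiv:2608.29500.
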